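\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{con}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\heat}{(\partial_t-\Delta)}

\begin{document}

\title{K\"ahler flying wings from the K\"ahler-Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Conlon, and Lai disproved a conjecture of Cao in every dimension $n\ge2$
by finding a family of $U(1)\times U(n-1)$-invariant complete steady gradient
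K\"ahler-Ricci solitons on $\C^n$ with positive curvature operator on real
$(1,1)$-forms. We give a short proof of their theorem. We write down explicit
K\"ahler metrics on $\C^n$ with nonnegative curvature operator and show, by two
applications of the maximum principle, that their K\"ahler-Ricci flows
subconverge to steady solitons. The proof needs no expanding solitons, gluing,
singular initial data, or splitting argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Ricci solitons generate the Ricci flows that move only by scaling and
diffeomorphisms, and they model many singularities of the flow. A complete
Riemannian manifold $(M,g)$ is a \emph{gradient Ricci soliton} with
\emph{potential} $f$ if
\[
\Ric_g=\nabla^2f+\lambda g
\]
for a constant $\lambda$. It is \emph{steady}, \emph{expanding}, or
\emph{shrinking} according as $\lambda$ is zero, negative, or positive. It is a
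\emph{K\"ahler-Ricci soliton} when $g$ is K\"ahler and $\nabla f$ is real
holomorphic. Our subject is positively curved steady solitons on $\C^n$.

The first example is Hamilton's cigar on $\C$ \cite{Ham88}. Cao \cite{Cao}
extended it to a $U(n)$-invariant steady soliton of positive sectional curvature
on each $\C^n$, and proposed the following.

\begin{con}[Cao]\label{con}
Up to scaling and isometry, there is no other complete steady gradient
K\"ahler-Ricci soliton of positive sectional curvature on $\C^n$.
\end{con}

Apostolov-Cifarelli \cite{AC} found counterexamples for $n=2$. Chan-Conlon-Lai
\cite{CCL} then found counterexamples for all $n\ge2$, named K\"ahler flying
wings after the Riemannian solitons of Lai \cite{Lai}. Very recently, Zhang
\cite{Zhang} classified the steady solitons of nonnegative bisectional curvature
on complex surfaces, and in doing so gave a second construction of the wings for
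$n=2$. For $n\ge3$, we know of no construction other than that of \cite{CCL}.

\subsection{Main results}

\subsubsection{Existence of K\"ahler flying wings}
We give a new proof of the main theorem of \cite{CCL}. Throughout, $p$ is the
origin of $\C^n$ and $R=g^{a\bar b}R_{a\bar b}$ is the K\"ahler scalar
curvature, which is half of the Riemannian one.

\begin{mtheorem}[{\cite[Theorem A]{CCL}}]\label{A}
Let $n\ge2$ and $c_n=\frac1{2n(n+1)}$. For each $\alpha\in[0,c_n]$, the space
$\C^n$ carries a complete $U(1)\times U(n-1)$-invariant steady gradient
K\"ahler-Ricci soliton whose potential is critical at $p$, such that $R(p)=1$
and the least sectional curvature at $p$ is $\alpha$. If $\alpha>0$, then its
curvature operator is strictly positive on real $(1,1)$-forms everywhere.

For $\alpha=c_n$ it is Cao's soliton on $\C^n$, and for $\alpha=0$ it is the
product of the cigar and Cao's soliton on $\C^{n-1}$.
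\end{mtheorem}

Strict positivity forces positive sectional curvature, so at $\alpha=0$ the
curvature operator can only be nonnegative. This endpoint is the same product in
\cite{CCL}. Our normalization of $R$ is the one in which Cao's soliton has
$\alpha=c_n$, and no K\"ahler metric has a larger value; see
Section~\ref{s:curv}. Different values of $\alpha$ give non-homothetic solitons,
so each $\alpha\in(0,c_n)$ contradicts Conjecture~\ref{con}.

\subsubsection{Convergence of the K\"ahler-Ricci flow}
The solitons arise from explicit initial data. Write $\one=(1,\dots,1)^T$. Let
$\mathcal P$ be the set of real symmetric $n\times n$ matrices $P$ with
\[
P\one=\one\qquad\text{and}\qquad P_{ab}\le0\quad\text{for }a\ne b.
\]
Such matrices satisfy $P\ge I$. Let $\mathcal Q$ be the closure of
$\{P^{-1}:P\in\mathcal P\}$. For $Q\in\mathcal Q$, define functions
$x=(x_1,\dots,x_n)^T$ and $\phi_Q$ on $\C^n$ by
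\begin{equation}\label{def}
|z_a|^2=x_a\,e^{(Qx)_a}\quad(1\le a\le n),\qquad
\phi_Q=\sum_ax_a+\frac12\,x^TQx .
\end{equation}
We shall see that $i\partial\bar\partial\phi_Q$ is the K\"ahler form of a
complete metric $g_Q$.

\begin{mtheorem}\label{B}
For each $Q\in\mathcal Q$, the K\"ahler-Ricci flow $g_Q(t)$ starting at $g_Q$
exists for all $t\ge0$. Given $Q_j\in\mathcal Q$ and $t_j\to\infty$, let $L_j$
be the positive diagonal matrix for which $L_j^*g_{Q_j}(t_j)$ has coefficients
$\delta_{ab}$ at $p$. Then a subsequence of $L_j^*g_{Q_j}(t_j)$ converges in
$C^\infty_{\rm loc}(\C^n)$ to a complete steady gradient K\"ahler-Ricci soliton
with bounded nonnegative curvature operator. The gradient of its potential is
the Euler vector field, and $\Ric=g$ at $p$.
\end{mtheorem}

\subsection{Outline of proofs}
We first describe the earlier constructions and what we take from them.

\smallskip
\noindent\textbf{ODE methods:} The solitons of \cite{Ham88,Cao,AC} come from an
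ansatz that turns the soliton equation into ordinary differential equations. The
symmetry in Theorem~\ref{A} leaves a partial differential equation in two
variables.

\smallskip
\noindent\textbf{Continuity and collapsing methods:} Lai \cite{Lai} obtained
steady solitons as limits of expanding solitons whose asymptotic cones collapse;
see also \cite{CLL,LP}. This is the route of \cite{CCL}. There, collapsing
metrics on $\mathbb P^{n-1}$ are built by gluing, by a Ricci flow out of a
singular metric, and by heat kernel bounds. They are joined to the Fubini-Study
metric using convergence of the normalized K\"ahler-Ricci flow, and lifted to
expanding solitons by the continuity method of Conlon-Deruelle \cite{CD}.
Comparison geometry and holonomy then show that one end of the limiting family
splits. From this route we keep the concluding intermediate value argument and
the use of Hamilton's strong maximum principle. The collapsing metrics, which
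are of independent interest, are neither used nor reconstructed here.

\smallskip
\noindent\textbf{Flow methods:} The closest earlier work is
\cite[Section 6]{Zhang}, which treats $n=2$. Zhang replaces the quadratic part
of the symplectic potential of a product of two cigars by $\frac12x^TP^{-1}x$,
runs the modified K\"ahler-Ricci flow, and proves convergence using barriers for
the potential. For positive Ricci eigenvalues at the origin and $P_{12}<0$, the
limit is positively curved. Our plan is similar, with different initial metrics
and with a gradient estimate in place of barriers. In the formalism of Guillemin
\cite{Gui}, $g_Q$ has symplectic potential
$\sum_a(x_a\log x_a-x_a)+\frac12x^TQx$. Metrics of this kind are the squashed
toric metrics of Hori-Kapustin \cite{HK}, who studied the flow to the cigar in
one dimension. Our curvature bound adapts an argument of Ni-Tam
\cite[Theorem 1.3]{NT}, using Calabi's third order quantity in the form given by
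Phong-Sesum-Sturm \cite{PSS}.

\smallskip
Section~\ref{s:prelim} collects standard facts. In Section~\ref{s:init}, we show
that $g_Q$ has nonnegative curvature operator and that its Ricci potential $f$
differs only logarithmically from the Hamiltonian $\mu$ of the diagonal circle
action. The soliton equation says that $f-\mu$ is constant. In
Section~\ref{s:flow}, we observe that $f-\mu-nt$ solves the heat equation along
the flow. Since it starts out with slow growth, its gradient tends to zero, and
this gives Theorem~\ref{B}. In Section~\ref{s:main}, we deduce Theorem~\ref{A}
using a segment in $\mathcal Q$ that joins a product metric to a
$U(n)$-invariant one. The flow preserves products, so there is no splitting to
prove. Appendix~\ref{app} contains the curvature computation.

\section{Preliminaries}\label{s:prelim}

Repeated indices are summed in this section only. We write $|\cdot|$ for the
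Hermitian norm of a tensor with respect to the metric at hand, $\|\cdot\|$ for
the Euclidean norm, and $\Delta=g^{a\bar b}\partial_a\partial_{\bar b}$.

\subsection{Curvature conditions}\label{s:curv}
For a K\"ahler form $\omega=ig_{a\bar b}\,dz_a\wedge d\bar z_b$, set
\[
\Gamma_{ac}^k=g^{k\bar d}\partial_ag_{c\bar d},\qquad
R_{a\bar bc\bar d}=-g_{k\bar d}\,\partial_{\bar b}\Gamma^k_{ac}.
\]
Up to a positive factor, the curvature operator on real $(1,1)$-forms is the
quadratic form $R_{a\bar bc\bar d}A^{a\bar b}A^{c\bar d}$ on Hermitian matrices
$A$. Its sign can be tested in any frame. The Riemannian curvature operator
vanishes on the orthogonal complement of the real $(1,1)$-forms, so the
condition $\Rm\ge0$ is unambiguous. It implies that $|\Rm|\le C(n)R$.

Let $\kappa(g)$ be the least sectional curvature of $g$ at $p$. If $g$ is
$U(n)$-invariant with $\Rm\ge0$, then its curvature tensor at $p$ is a
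nonnegative multiple of that of $\mathbb P^n$. The Fubini-Study metric with
sectional curvatures in $[1,4]$ has $R=2n(n+1)$, so in this case
\begin{equation}\label{cn}
\kappa(g)=c_nR(p).
\end{equation}
Averaging a curvature tensor over $U(n)$ preserves $R$ and does not decrease
$\kappa$. Hence $\kappa\le c_n$ for every K\"ahler metric with $R(p)=1$.

\subsection{Toric K\"ahler metrics on $\C^n$}
We call a K\"ahler metric $g$ on $\C^n$ \emph{toric} if it is
$U(1)^n$-invariant. By averaging, it then has an invariant K\"ahler potential
$\phi$. In the standard coordinates, define
\[
E=z_a\partial_a,\qquad \mu=E\phi,\qquad f=-\log\det(g_{a\bar b}).
\]
The function $\mu$ is real, and it is determined by $g$ through
\begin{equation}\label{mu}
\partial_{\bar b}\mu=g_{a\bar b}z_a,\qquad\mu(p)=0.
\end{equation}
Thus $\nabla\mu$ is the Euler vector field $E+\bar E$. Moreover,
\begin{equation}\label{f}
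R_{a\bar b}=\partial_a\partial_{\bar b}f,\qquad
\partial_af=-\Gamma_{ac}^c,\qquad
\Delta\mu=n+z_ag^{c\bar b}\partial_ag_{c\bar b}=n-Ef .
\end{equation}
We regard $\Gamma$ as a tensor, namely the difference between the Levi-Civita
connection and the flat connection of $\C^n$. The objects $\Gamma$, $E$, $\mu$,
and $df$ all commute with pullback by invertible diagonal matrices.

A bound on $\Gamma$ controls the metric in the standard coordinates.

\begin{lem}\label{coord}
Let $g$ be a K\"ahler metric on $\C^n$ with $|\Gamma|\le\Lambda$.
\begin{enumerate}
\item[(i)] The metric $g$ is complete.
\item[(ii)] If $|E|\le\Lambda$ and $g_{a\bar b}(p)=\delta_{ab}$, then
$e^{-C\|z\|}I\le(g_{a\bar b}(z))\le e^{C\|z\|}I$, where
$C=2\Lambda(1+\Lambda^2)$.
\item[(iii)] Suppose that $\Lambda^{-1}I\le(g_{a\bar b})\le\Lambda I$ and
$|\nabla^k\Rm|\le\Lambda_k$ for all $k\ge0$ on an open set. Then on each compact
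subset, all derivatives of $g_{a\bar b}$ are bounded in terms of these
constants.
\end{enumerate}
\end{lem}

\begin{proof}
Identify the velocity of a curve $\gamma(r)$ with its $(1,0)$-part. A constant
$(1,0)$-vector field $V\ne0$ satisfies
$\nabla_{\dot\gamma}V=\Gamma(\dot\gamma,V)$, so
\begin{equation}\label{V}
\Big|\frac d{dr}\log|V|\Big|\le\Lambda|\dot\gamma|.
\end{equation}
Along a curve of finite $g$-length, $g$ is therefore uniformly equivalent to the
Euclidean metric, and the curve stays in a compact set. This proves (i).

For (ii), let $\gamma$ be a ray from $p$ with unit Euclidean speed, and put
$v=|\dot\gamma|$. Then $v(0)=1$, and \eqref{V} with $V=\dot\gamma$ gives
$|(1/v)'|\le\Lambda$. Also $rv=|E|\le\Lambda$. Hence
$1\le1/v+\Lambda r\le(1+\Lambda^2)/v$, that is, $v\le1+\Lambda^2$. Now integrate
\eqref{V} along $\gamma$ for arbitrary $V$.

In (iii), the bound on $\Gamma$ bounds $g_{a\bar b}$ in $C^1$. Interior
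$W^{2,q}$ estimates for
\[
g^{c\bar d}\partial_c\partial_{\bar d}\,g_{a\bar b}
=-R_{a\bar b}+g^{c\bar d}g_{k\bar l}\Gamma^k_{ca}\overline{\Gamma^l_{db}}
\]
bound it in $C^{1,1/2}$. A bound in $C^{m,1/2}$ with $m\ge1$, together with the
bounds on $\nabla^k\Rm$, controls the right-hand side in $C^{m-1,1/2}$. Schauder
estimates then give a bound in $C^{m+1,1/2}$.
\end{proof}

\subsection{The K\"ahler-Ricci flow}
The flow is $\partial_tg_{a\bar b}=-R_{a\bar b}$. We use the following standard
results about it.

\begin{theorem}\label{std}
Let $g(0)$ be a complete K\"ahler metric on $\C^n$ with bounded curvature and
$\Rm\ge0$.
\begin{enumerate}
\item[(i)] {\rm(Existence and uniqueness \cite{Shi89,Shi97,CZ},
\cite[Chapter 12]{RF2}.)} On a maximal interval $[0,T_{\max})$, the flow has a
solution by complete K\"ahler metrics with $\Rm\ge0$ whose curvature is bounded
on each $[0,T]$ with $T<T_{\max}$. If $T_{\max}<\infty$, then the curvature is
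unbounded on $[0,T_{\max})$. Complete solutions of bounded curvature are unique,
so the flow preserves isometries and product decompositions.
\item[(ii)] {\rm(Shi's estimates \cite{Shi89}, \cite[Chapter 14]{RF2}.)} If
$|\Rm|\le\Lambda$ on $[0,T]$, then
$|\nabla^k\Rm|\le C(n,k,\Lambda)(1+t^{-k/2})$ on $(0,T]$. If also
$|\nabla^l\Rm|\le\Lambda'$ on $B_{g(0)}(z,1)$ at time $0$ for all $l\le k$, then
$|\nabla^k\Rm|(z,t)\le C(n,k,\Lambda,\Lambda')$ on $[0,T]$.
\item[(iii)] {\rm(Maximum principle \cite[Theorem 1.2]{NT}.)} Let $T<T_{\max}$.
If a smooth function $W$ on $\C^n\times[0,T]$ is bounded above and
$\heat W\le0$, then $W\le\sup W(\cdot,0)$.
\item[(iv)] {\rm(Strong maximum principle \cite[Section 8]{Ham86},
\cite[Chapter 12]{RF2}.)} For small $t>0$, the image of the curvature operator
of $g(t)$ is invariant under parallel transport, and at each point it is a Lie
subalgebra of $\mathfrak{so}(2n)$.
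\end{enumerate}
\end{theorem}

We also recall three evolution equations. Along the flow, if $h$ is a real
solution of $\heat h=0$, then
\begin{align}
\heat R&=|\Ric|^2\le n|\Rm|^2,\label{eR}\\
\heat|\partial h|^2&=-|\nabla\partial h|^2-|\bar\nabla\partial h|^2\le0,
\label{eh}\\
\heat|\Gamma|^2&=-|\nabla\Gamma|^2-|\bar\nabla\Gamma|^2\le-|\Rm|^2.\label{eG}
\end{align}
Here $\nabla$ and $\bar\nabla$ are the $(1,0)$- and $(0,1)$-parts of the
connection. The last equation is Calabi's identity \cite{PSS} with a flat
background. To check it, note that
$\nabla_{\bar b}\Gamma^k_{ac}=-R_{a\bar bc}{}^k$, so the second Bianchi identity
gives
\[
g^{l\bar b}\nabla_l\nabla_{\bar b}\Gamma^k_{ac}=-\nabla_aR_c{}^k
=\partial_t\Gamma^k_{ac}.
\]
As in the Bochner formula \eqref{eh}, the Ricci terms that come from commuting
derivatives in $\Delta|\Gamma|^2$ then cancel those that come from
$\partial_tg$.

\section{Deformations of the Euclidean metric}\label{s:init}

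The goal of this section is Proposition~\ref{init}, which lists the properties
of the metrics $g_Q$. We begin with some linear algebra. Products of vectors are
taken componentwise, and $\|y\|_P^2:=y^*Py$.

\begin{lem}\label{alg}
Let $P\in\mathcal P$.
\begin{enumerate}
\item[(i)] We have $P\ge I$, and $\|yw\|_P\le2\|y\|_P\|w\|_P$ for all
$y,w\in\C^n$.
\item[(ii)] If $D\ge0$ is diagonal, then $N=(P+D)^{-1}$ is positive definite and
its entries lie in $[0,1]$.
\end{enumerate}
In particular, every $Q\in\mathcal Q$ satisfies $0\le Q\le I$ and $Q\one=\one$.
\end{lem}

\begin{proof}
The definition of $\mathcal P$ gives
\[
\|y\|_P^2=\sum_a|y_a|^2+\sum_{a<b}|P_{ab}|\,|y_a-y_b|^2.
\]
Hence $\|y\|_\infty\le\|y\|\le\|y\|_P$. Writing
$y_aw_a-y_bw_b=y_a(w_a-w_b)+w_b(y_a-y_b)$, we also get
$\|yw\|_P\le\|y\|_\infty\|w\|_P+\|w\|_\infty\|y\|_P$. This proves (i), and shows
that $0<N\le I$. For small $\delta>0$, the matrix $S=I-\delta(P+D)$ has
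nonnegative entries and eigenvalues in $[0,1)$. So $N=\delta\sum_{k\ge0}S^k$ has
nonnegative entries.
\end{proof}

\begin{prop}\label{init}
For each $Q\in\mathcal Q$, formula \eqref{def} defines a toric K\"ahler metric
$g_Q$ on $\C^n$, which depends continuously on $Q$ in $C^\infty_{\rm loc}$. It
satisfies:
\begin{enumerate}
\item[(a)] $\mu\ge0$ and $0\le f-\mu\le n\log(1+\mu)$;
\item[(b)] $\Rm\ge0$;
\item[(c)] $|\Rm|+|\Gamma|+|E|\le C(n)$. In particular, $g_Q$ is complete.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $z$. In \eqref{def} we must have $x_a=0$ if $z_a=0$, and $x_a>0$ otherwise.
The equations for the positive variables say that they form a critical point of
the strictly convex function
\[
\sum_{a:\,z_a\ne0}x_a\big(\log x_a-1-\log|z_a|^2\big)+\frac12\,x^TQx .
\]
This function tends to $+\infty$ at infinity and has inward slope $-\infty$ at
the boundary of the orthant. So there is exactly one solution $x$. Put
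$D=\operatorname{diag}(x_1,\dots,x_n)$. Since $0\le D^{1/2}QD^{1/2}\le D$,
\begin{equation}\label{det}
1\le\det(I+DQ)\le\prod_a(1+x_a).
\end{equation}
The Jacobian of $x\mapsto(x_ae^{(Qx)_a})_a$ is
$\operatorname{diag}(e^{(Qx)_a})(I+DQ)$, which is thus invertible. By the
implicit function theorem, $x$ and $\phi_Q$ are smooth in $(z,Q)$.

On $(\C^*)^n$, use the local coordinates $\zeta_a=\log z_a$, and set
$s_a=\zeta_a+\bar\zeta_a=\log x_a+(Qx)_a$. Then $ds=(D^{-1}+Q)\,dx$ and
$d\phi_Q=\sum_ax_a\,ds_a$. Hence $\mu=\sum_ax_a$, and the matrix of $g_Q$ in the
coordinates $\zeta$ is
\begin{equation}\label{H}
H=\Big(\frac{\partial x_a}{\partial s_b}\Big)=(D^{-1}+Q)^{-1}>0 .
\end{equation}
Since $Q\one=\one$, in the coordinates $z$ we get
\[
\det(g_{a\bar b})=\frac{\det H}{\prod_a|z_a|^2}=\frac{e^{-\mu}}{\det(I+DQ)} .
\]
By continuity, the outer terms agree on all of $\C^n$. So $g_Q$ is positive
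definite everywhere, and (a) follows from \eqref{det}.

Again by continuity, it is enough to prove the inequalities in (b) and (c) on
$(\C^*)^n$ and for $Q=P^{-1}$ with $P\in\mathcal P$. Identify a $(1,0)$-vector
$u$ with its column of $\zeta$-components, and set
\[
u'=D^{-1/2}Hu,\qquad u''=QHu,\qquad N=(P+D)^{-1}.
\]
The computation in Appendix~\ref{app} gives
\begin{align}
|u|^2&=\|u'\|^2+\|u''\|_P^2,\label{norm}\\
\Gamma(u,v)&=-D^{-1/2}(u'v''+u''v')-u''v'',\label{Gam}\\
R_{a\bar bc\bar d}&=N_{ac}(\delta_{ab}\delta_{cd}+\delta_{ad}\delta_{cb}),
\label{Rm}
\end{align}
where \eqref{Rm} is written in the frame in which $u$ has components $u'$. For
Hermitian $A$, we find
\[
\sum_{a,b,c,d}R_{a\bar bc\bar d}A^{a\bar b}A^{c\bar d}
=\sum_{a,c}N_{ac}A^{a\bar a}A^{c\bar c}+\sum_{a,c}N_{ac}|A^{a\bar c}|^2 .
\]
Both sums on the right are nonnegative by Lemma~\ref{alg}(ii). This proves (b).

Since $\|u'\|\le|u|$ and $0\le N_{ac}\le1$, the curvature tensor is bounded by
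$2$ on unit vectors. By \eqref{H}, we have $H\le D$ and $H\le P$. So for unit
vectors $u$ and $v$, \eqref{norm}, \eqref{Gam}, and Lemma~\ref{alg}(i) give
\[
|\Gamma(u,v)|\le\|u'v''\|+\|u''v'\|+\|u''v''\|_P\le4 .
\]
Finally, $|E|^2=\one^TH\one\le\one^TP\one=n$. Completeness follows from
Lemma~\ref{coord}(i).
\end{proof}

Theorem~\ref{A} requires only the following segment in $\mathcal Q$.

\begin{eg}\label{path}
Let $Q_0$ and $Q_1$ be the orthogonal projections of $\R^n$ onto
$\{y_2=\dots=y_n\}$ and onto $\R\one$. Thus $Q_0$ averages the last $n-1$
entries of a vector, and $Q_1$ averages all of them. Set
\[
Q_\tau=(1-\tau)Q_0+\tau Q_1,\qquad\tau\in[0,1].
\]
For $\tau<1$ and $k>0$, the matrix $I+\frac\tau{1-\tau}(I-Q_1)+k(I-Q_0)$ lies in
$\mathcal P$. As $k\to\infty$, its inverse tends to
$Q_1+(1-\tau)(Q_0-Q_1)=Q_\tau$. Hence $Q_\tau\in\mathcal Q$ for all
$\tau\in[0,1]$.

The last $n-1$ entries of $Q_\tau x$ are equal, and $Q_\tau Q_0=Q_\tau$. So in
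\eqref{def}, replacing $|z_2|^2,\dots,|z_n|^2$ by their average replaces $x$ by
$Q_0x$ and leaves $\phi_{Q_\tau}$ unchanged. Therefore $g_{Q_\tau}$ is
$U(1)\times U(n-1)$-invariant. In the same way, $g_{Q_1}$ is $U(n)$-invariant.
Since $Q_0$ is block diagonal, $g_{Q_0}$ is a product metric on
$\C\times\C^{n-1}$.
\end{eg}

\section{Ricci flows emanating from the deformed metrics}\label{s:flow}

In this section we prove Theorem~\ref{B}. Let $g_Q(t)$ be the flow given by
Theorem~\ref{std}(i) and Proposition~\ref{init}. It is toric and has $\Rm\ge0$.
We first show that the bounds on $g_Q$ persist.

\begin{lem}\label{long}
The flow $g_Q(t)$ exists for all $t\ge0$ and satisfies
\[
|\Rm|+|\Gamma|+|E|\le C(n).
\]
For each $t$, the metric $g_Q(t)$ depends continuously on $Q\in\mathcal Q$ in
$C^\infty_{\rm loc}$.
\end{lem}

\begin{proof}
Let $T<T_{\max}$. On $[0,T]$ the metrics are uniformly equivalent, and Shi's
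estimates give $|\partial_t\Gamma|=|\nabla\Ric|=O(t^{-1/2})$. Hence
$R+n|\Gamma|^2$ is bounded there. By \eqref{eR} and \eqref{eG},
\[
\heat\big(R+n|\Gamma|^2\big)\le0 .
\]
The maximum principle and Proposition~\ref{init}(c) give
$R+n|\Gamma|^2\le C(n)$. As $\Rm\ge0$, this bounds $|\Rm|$ and $|\Gamma|$, and
so $T_{\max}=\infty$. Since $\Ric\ge0$, the norm $|E|$ is nonincreasing in $t$.

Now let $Q_j\to Q$ and fix $T$. We have
$e^{-Ct}g_{Q_j}\le g_{Q_j}(t)\le g_{Q_j}$, and $g_{Q_j}\to g_Q$ in
$C^\infty_{\rm loc}$. Theorem~\ref{std}(ii), Lemma~\ref{coord}(iii), and the
flow equation bound all derivatives of $g_{Q_j}(t)$ on compact subsets of
$\C^n\times[0,T]$, uniformly in $j$. Any subsequential limit is a complete flow
of bounded curvature starting at $g_Q$. By uniqueness, it is $g_Q(t)$.
\end{proof}

The next estimate is the reason that the flow approaches a soliton.

\begin{lem}\label{key}
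For each $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on
$n$ and $\varepsilon$, such that for all $Q\in\mathcal Q$ and $t>0$ the metric
$g_Q(t)$ satisfies
\begin{equation}\label{grad}
|\partial(f-\mu)|^2\le\frac{n\varepsilon}2
+\frac{\varepsilon\mu+C_\varepsilon}{2t}.
\end{equation}
\end{lem}

\begin{proof}
We have $\partial_tf=R=\Delta f$. The function $\phi_Q-\int_0^tf\,dt'$ is an
invariant K\"ahler potential of $g_Q(t)$, so $\partial_t\mu=-Ef=\Delta\mu-n$ by
\eqref{f}. Thus $\mu+nt$ and
\[
h:=f-\mu-nt
\]
both solve the heat equation. Since $\heat h^2=-2|\partial h|^2$, it follows
from \eqref{eh} that
\[
W:=2t|\partial h|^2+h^2-\varepsilon(\mu+nt)
\qquad\text{satisfies}\qquad\heat W\le0 .
\]
By Lemma~\ref{long}, \eqref{mu}, and \eqref{f}, the quantities $|\partial h|$,
$\partial_t\mu$, and $\partial_th$ are bounded. Write $\mu_0=\mu(\cdot,0)\ge0$.
On any interval $[0,T]$, Proposition~\ref{init}(a) then gives
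\[
W\le C(n,\varepsilon,T)+2n^2\log^2(1+\mu_0)-\varepsilon\mu_0,
\]
which is bounded above. The maximum principle yields
\[
W\le\sup W(\cdot,0)\le
\sup_{y\ge0}\big(n^2\log^2(1+y)-\varepsilon y\big)=:C_\varepsilon .
\]
Dropping the term $h^2$ from $W$ gives \eqref{grad}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
A toric metric is diagonal at $p$, so $L_j$ is well defined. The bounds of
Lemma~\ref{long}, and \eqref{grad} with $t=t_j$, also hold for
$\hat g_j=L_j^*g_{Q_j}(t_j)$. Once $t_j\ge1$, Shi's estimates bound each
$|\nabla^k\Rm|$ uniformly in $j$. By Lemma~\ref{coord}(ii) and (iii), a
subsequence of $\hat g_j$ converges in $C^\infty_{\rm loc}(\C^n)$ to a toric
K\"ahler metric $g$. This metric has $\Rm\ge0$ and $|\Rm|+|\Gamma|\le C(n)$. It
is complete by Lemma~\ref{coord}(i).

By the definition of $f$ and by \eqref{mu}, the functions $f$ and $\mu$ of
$\hat g_j$ converge in $C^\infty_{\rm loc}$ to those of $g$. Letting
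$j\to\infty$ in \eqref{grad} at a fixed point, we see that $g$ satisfies
$|\partial(f-\mu)|^2\le n\varepsilon/2$ for every $\varepsilon>0$. Both
functions vanish at $p$, so
\begin{equation}\label{sol}
f=\mu .
\end{equation}
Hence $R_{a\bar b}=\partial_a\partial_{\bar b}f$, where $\nabla f=E+\bar E$ is
real holomorphic. This is the equation $\Ric_g=\nabla^2f$. Differentiating
\eqref{mu} at $p$ gives $R_{a\bar b}(p)=g_{a\bar b}(p)$.
\end{proof}

\section{Construction of the flying wings}\label{s:main}

It remains to choose the initial metrics so that the limit has the prescribed
curvature at $p$, and to check strict positivity.

\begin{proof}[Proof of Theorem~\ref{A}]
Fix $\alpha\in[0,c_n]$, and let $Q_\tau$ be as in Example~\ref{path}. For each
integer $j\ge1$, the function
\[
F_j(\tau)=\kappa\big(g_{Q_\tau}(j)\big)-\alpha R_{g_{Q_\tau}(j)}(p)
\]
is continuous on $[0,1]$ by Lemma~\ref{long}. The metric $g_{Q_0}(j)$ is a
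nonnegatively curved product, so it has $\kappa=0$, and $F_j(0)\le0$. The metric
$g_{Q_1}(j)$ is $U(n)$-invariant, so $F_j(1)\ge0$ by \eqref{cn}. Choose $\tau_j$
with $F_j(\tau_j)=0$, taking $\tau_j=0$ if $\alpha=0$ and $\tau_j=1$ if
$\alpha=c_n$.

Apply Theorem~\ref{B} to the metrics $g_{Q_{\tau_j}}(j)$. They are
$U(1)\times U(n-1)$-invariant, so each $L_j$ commutes with this group, and the
limiting soliton $g$ is invariant too. Its potential is critical at $p$, and it
has $R(p)=n$ and $\kappa(g)=n\alpha$. Therefore $ng$ is a complete steady
soliton with $R(p)=1$ and $\kappa=\alpha$.

Suppose that $\alpha>0$. The flow starting at $g$ is the pullback of $g$ by
$z\mapsto e^{-t/2}z$, so the conclusion of Theorem~\ref{std}(iv) holds for $g$
itself. Identify the real $(1,1)$-forms at $p$ with $\mathfrak u(n)$, and let
$\mathfrak h\subset\mathfrak u(n)$ be the image of the curvature operator. Torus
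invariance forces $R_{a\bar bc\bar d}(p)=0$ unless $(b,d)$ is a permutation of
$(a,c)$. So the curvature operator acts on matrices with zero diagonal by
multiplying the $(a,c)$ entry by $R_{a\bar ac\bar c}(p)$. For $a\neq c$ this
bisectional curvature is a sum of two sectional curvatures, and hence is
positive. Thus the Lie algebra $\mathfrak h$ contains all elements of
$\mathfrak u(n)$ with zero diagonal, and these generate $\mathfrak{su}(n)$. It
also contains the image of $\omega$, namely the Ricci form, which equals
$\omega$ at $p$. So $\mathfrak h=\mathfrak u(n)$. By parallel transport, the
curvature operator on real $(1,1)$-forms is surjective at every point. Being
nonnegative, it is strictly positive.

Finally, we identify the endpoints. If $\alpha=c_n$, then $g$ is
$U(n)$-invariant. If $\alpha=0$, then $g$ is a product of unitarily invariant
metrics on $\C$ and $\C^{n-1}$, each satisfying \eqref{sol}. For a
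$U(m)$-invariant metric on $\C^m$, regard $\mu$ as a function of
$s=\log\|z\|^2$. Then \eqref{sol} reads $\mu^{m-1}e^\mu\mu'=e^{ms}$, so
\[
\int_0^\mu y^{m-1}e^y\,dy=\frac{\|z\|^{2m}}m .
\]
This is Cao's soliton \cite{Cao}, and for $m=1$ it is the cigar.
\end{proof}

By \eqref{f} and \eqref{sol}, the soliton $g$ satisfies $R=n-|E|^2$. So $p$ is
the only maximum point of $R$, and $\alpha=\kappa/R(p)$ depends only on the
homothety class of $g$, as claimed in the introduction.

\appendix

\section{Curvature of the deformed metrics}\label{app}

We derive \eqref{norm}--\eqref{Rm}, keeping the notation of the proof of
Proposition~\ref{init}. The identities $I=(D^{-1}+Q)H$ and $H=HD^{-1}H+HQH$ give
\begin{equation}\label{split}
u=D^{-1/2}u'+u'',\qquad u^*Hu=\|u'\|^2+\|u''\|_P^2 .
\end{equation}
The second equation is \eqref{norm}. Put $B=D^{-1}H=(I+QD)^{-1}$, so that
$Bu=D^{-1/2}u'$ and $BQ=N$. On functions of $s$, both $\partial/\partial\zeta_a$
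and $\partial/\partial\bar\zeta_a$ act as $\partial_{s_a}$, and
$\partial_{s_a}x_k=H_{ka}=x_kB_{ka}$.

\subsection{The connection}
By \eqref{H}, $\partial_{s_a}H=HD^{-1}(\partial_{s_a}D)D^{-1}H$. So the
Christoffel symbols of $g_Q$ in the coordinates $\zeta$ are
\[
(H^{-1}\partial_{s_a}H)_{kc}=B_{ka}B_{kc}.
\]
Since $\partial/\partial\zeta_a=z_a\,\partial/\partial z_a$, those of the flat
connection of $\C^n$ are $\delta_{ka}\delta_{kc}$. Thus
$\Gamma(u,v)=(Bu)(Bv)-uv$. Substituting the first equation of \eqref{split}
gives \eqref{Gam}.

\subsection{The curvature tensor}
We have $\partial_{s_b}B=-BQ(\partial_{s_b}D)B$, that is,
\[
\partial_{s_b}B_{ka}=-\sum_lN_{kl}\,x_lB_{lb}B_{la}.
\]
Therefore, in the coordinates $\zeta$,
\[
R_{a\bar bc\bar d}=-\sum_kH_{kd}\,\partial_{s_b}(B_{ka}B_{kc})
=\sum_{k,l}N_{kl}\,x_kx_l\,B_{lb}B_{kd}\,(B_{la}B_{kc}+B_{ka}B_{lc}).
\]
The coframe $\theta_k=\sqrt{x_k}\sum_aB_{ka}\,d\zeta_a$ satisfies
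$\theta_k(u)=u'_k$. In terms of it, this tensor is
\[
\sum_{k,l}N_{kl}\big(\theta_l\otimes\bar\theta_l\otimes\theta_k\otimes
\bar\theta_k+\theta_k\otimes\bar\theta_l\otimes\theta_l\otimes\bar\theta_k\big),
\]
which is \eqref{Rm}.

\end{document}
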